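\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\providecommand{\sym}{\operatorname{sym}}
\providecommand{\Li}{\operatorname{Li}}
\newcommand{\Mod}[1]{\ (\textup{mod}\ #1)}
\newcommand{\leg}[2]{\Bigl(\frac{#1}{#2}\Bigr)}

\begin{document}

\title[Symmetric square $L$-functions over Gaussian integers]{A short proof of the second moment bound for symmetric square $L$-functions over Gaussian integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the estimates of Balkanova and Frolenkov for the second moment of symmetric square $L$-functions over $\Z[i]$ and for the error term in the prime geodesic theorem on the Picard manifold. Both are obtained in the sharper form due to Li and Qi. The proof uses one Poisson summation, an exact change of variables and the quadratic large sieve. It needs neither stationary phase nor asymptotic expansions of Bessel or hypergeometric functions.
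\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma=\mathbf{PSL}(2,\Z[i])$ be the Picard group, acting on the upper half-space
\[
\HH^3=\C\times(0,\infty).
\]
Write $\pi_\Gamma(X)$ for the number of primitive hyperbolic and loxodromic conjugacy classes of $\Gamma$ of norm at most $X$. Sarnak \cite{Sarnak} showed that
\[
\pi_\Gamma(X)=\Li(X^2)+O(X^{5/3+\epsilon}),
\]
and this error term was studied further in \cite{Koyama}, \cite{BCCFL}, \cite{BF1}, \cite{BBCL}. The more recent estimates involve an exponent $\theta\in[0,1/4]$ such that, for some $A>0$,
\[
L(1/2+it,\chi_D)\ll(1+|t|)^A|D|^{2\theta+\epsilon}
\]
for all primitive quadratic characters $\chi_D$ over $\Q(i)$. By the work of Nelson \cite{N}, the value $\theta=1/6$ is admissible.

Balkanova and Frolenkov \cite{BF2} proved that
\begin{equation}\label{BF pgt}
\pi_\Gamma(X)=\Li(X^2)+O\bigl(X^{\frac32+\frac{32\theta^2+28\theta-1}{46+40\theta}+\epsilon}\bigr).
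\end{equation}
They deduced this from the second moment estimate
\begin{equation}\label{BF moment}
\sum_{T<r_j<2T}\alpha_j|L(\sym^2u_j,1/2+it)|^2\ll T^{3+4\theta+\epsilon},\qquad |t|\ll T^\epsilon,
\end{equation}
where $u_j$ runs over the Hecke--Maass cusp forms for $\Gamma$, with spectral parameters $r_j$ and harmonic weights $\alpha_j$. Our purpose is to give a short proof of \eqref{BF pgt} and \eqref{BF moment}. It yields the following sharper statements, which were first established by Li and Qi \cite{LQ}.

\begin{thm}\label{thm:main}
For every $\epsilon>0$,
\[
\pi_\Gamma(X)=\Li(X^2)+O\bigl(X^{\frac32+\frac{24\theta-1}{46}+\epsilon}\bigr).
\]
\end{thm}

\begin{rem}
This contains \eqref{BF pgt} for every admissible $\theta$, because
\[
\frac{32\theta^2+28\theta-1}{46+40\theta}-\frac{24\theta-1}{46}=\frac{8\theta(7+16\theta)}{23(23+20\theta)}\ge0.
\]
At $\theta=1/6$ the exponent is $36/23=1.565\ldots$, against $1.586\ldots$ in \eqref{BF pgt}.
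\end{rem}

As in \cite{BF2} and \cite{LQ}, the work of Balog, Bir\'o, Cherubini and Laaksonen \cite{BBCL} reduces Theorem \ref{thm:main} to a bound for the second moment. We prove \eqref{BF moment} with $\theta$ replaced by $0$.

\begin{thm}\label{thm:2moment}
There is an absolute constant $A$ such that for $T\ge1$, $\Re s=1/2$ and every $\epsilon>0$,
\[
\sum_{T<r_j\le2T}\alpha_j|L(\sym^2u_j,s)|^2\ll_\epsilon|s|^AT^{3+\epsilon}.
\]
\end{thm}

The first nontrivial bound for this moment, $T^{4+\epsilon}$, was found in \cite{BCCFL}. The proof of \eqref{BF moment} rests on an exact formula for the twisted first moment, a uniform expansion of the Gauss hypergeometric function, subconvexity and a long case analysis. Qi \cite{Qi1} reached $T^{7/2+\epsilon}$ by adding non-spherical representations to the family. Li and Qi \cite{LQ}, who treat all imaginary quadratic fields of class number one, pass to level $16$ and apply Poisson summation in two variables. They study the resulting oscillatory integrals by stationary phase and Mellin techniques, and conclude with the quadratic large sieve of Heath-Brown \cite{HB}. The use of that inequality for symmetric squares goes back to Iwaniec and Michel \cite{IM} and, in the spectral aspect, to Khan and Young \cite{KY}.

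We also conclude with the quadratic large sieve, and the simplification lies in the way we reach it. We apply the Kuznetsov formula of level one to the mean square of a smooth sum of Hecke eigenvalues $\lambda_j(n^2)$ with $|n|\asymp N$. Poisson summation in one variable then produces, as in \cite{BF2}, a generalized quadratic symbol $\eta_q(k^2-4m^2)$. Its argument is the product of $a=k+2m$ and $b=k-2m$. The main observation is that the variables in the Bruggeman--Motohashi integral for the Bessel kernel are now elliptic coordinates with foci $a$ and $b$. Passing to the Cartesian coordinate $v$ and fixing it, we are left with sums of the shape
\begin{equation}\label{model}
\sum_q\sum_{a,b}\frac{\eta_q(ab)\,g(\xi)}{|a-v||b-v|},\qquad\cosh\xi=\frac{|a-v|+|b-v|}{|a-b|}.
\end{equation}
Here $g\ll T^3$ is a Fourier transform of the spectral weight. Up to factors $T^\epsilon$, the shift $v$ is bounded and $q,a,b$ are of size at most $N$. Since $g(\xi)$ depends only on the ratio $(a-v)/(b-v)$, the variables $a$ and $b$ separate at almost no cost. The large sieve then bounds \eqref{model} by $T^{3+\epsilon}N^2$, which is the size of the diagonal term.

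Section \ref{notation} states the published results needed for the second moment; no result of \cite{BF2} or \cite{LQ} is used. In Section \ref{explicit} we derive the precise form of \eqref{model}, and in Section \ref{bilinear} we estimate it. Theorems \ref{thm:2moment} and \ref{thm:main} are deduced in Sections \ref{proof} and \ref{PGT}.

\section{Notation and preliminary results}\label{notation}

Let $\zeta_\kk$ be the Dedekind zeta function of $\kk=\Q(i)$. Summation variables are Gaussian integers unless another range is given, and \emph{odd} means coprime to $1+i$. The value of $\epsilon$ may change from line to line. Put
\[
e[x]=\exp(2\pi i\Re x),\qquad\hat f(y)=\int_\C f(x)e[-xy]\,dx,
\]
where $dx$ is Lebesgue measure. For $f\in C_c^\infty(\C)$ and a function $c(n)$ on $\Z[i]/(q)$, Poisson summation gives
\begin{equation}\label{poisson}
\sum_nc(n)f(n)=\frac1{|q|^2}\sum_k\hat f\Bigl(\frac kq\Bigr)\sum_{x\Mod q}c(x)e\Bigl[\frac{kx}q\Bigr].
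\end{equation}
If $P\ge1$, $f$ is supported in $|x|\le2$ and its partial derivatives of each order $j\ge0$ are $O_j(P^j)$, then for every $B>0$
\begin{equation}\label{decay}
\hat f(y)\ll_B(1+|y|/P)^{-B},\qquad\int_\C|\hat f(y)|\,dy\ll P^2.
\end{equation}

Let $\{u_j\}$ be an orthonormal basis of Hecke--Maass cusp forms on $\Gamma\backslash\HH^3$, with Laplace eigenvalues $1+r_j^2$. These eigenvalues are at least $\pi^2$ by \cite[Proposition 2]{Szmidt}, so we may take $r_j>1$. Write
\[
u_j(z,y)=\rho_j(1)\,y\sum_{n\ne0}\lambda_j(n)K_{ir_j}(2\pi|n|y)e[nz],\qquad
\alpha_j=\frac{r_j|\rho_j(1)|^2}{\sinh(\pi r_j)}.
\]
The Hecke eigenvalues $\lambda_j(n)$ are real, and trivially $\lambda_j(n^2)\ll|n|^3$. The function
\[
L(\sym^2u_j,s)=\zeta_\kk(2s)\sum_{n\ne0}\frac{\lambda_j(n^2)}{|n|^{2s}}
\]
is completed by the factor $\gamma(s,r)=\pi^{-3s}\Gamma(s)\Gamma(s+ir)\Gamma(s-ir)$. The completed function is entire, is bounded in vertical strips and satisfies
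\begin{equation}\label{FE}
\Lambda_j(s):=\gamma(s,r_j)L(\sym^2u_j,s)=\Lambda_j(1-s),
\end{equation}
see \cite{GJ} and \cite[Section 3]{BCCFL}. For $q\ne0$, Weil's bound \cite[(3.5)]{Mot1997} for the Kloosterman sum is
\begin{equation}\label{weil}
S(m,n;q):=\sum_{uu^*\equiv1\Mod q}e\Bigl[\frac{mu+nu^*}q\Bigr]\ll|q|^{1+\epsilon}|(m,n,q)|.
\end{equation}

We use the Kuznetsov formula with its Bessel kernel written as a double integral, as in the work of Qi \cite{Qi2}, \cite{Qi3}.

\begin{lem}\label{lem:kuznetsov}
Let $h$ be even, entire and rapidly decreasing in horizontal strips. Put
\begin{align}
g(\xi)&=\frac1{2\pi^2}\int_\R r^2h(r)e^{2ir\xi}\,dr,\label{g def}\\
H(z)&=\int_\R\int_0^{2\pi}g(\xi)\,e[2z\cosh(\xi+i\omega)]\,d\omega\,d\xi.\label{H def}
\end{align}
Then for $mn\ne0$ we have
\begin{multline*}
\sum_j\alpha_jh(r_j)\lambda_j(m)\lambda_j(n)+2\pi\int_\R\frac{\tau_r(m)\tau_r(n)}{|\zeta_\kk(1+ir)|^2}h(r)\,dr\\
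=2g(0)\mathbf 1_{m=\pm n}+\sum_{q\ne0}\frac{S(m,n;q)}{|q|^2}H\Bigl(\frac{\sqrt{mn}}q\Bigr),
\end{multline*}
where the numbers $\tau_r(n)=\frac14\sum_{d\mid n}|d^2/n|^{ir}$ are real.
\end{lem}

\begin{proof}
This is Motohashi's formula \cite[Theorem 2]{Mot2001}, in which
\[
H(z)=\frac12\int_\R r^2h(r)\mathbf K_{ir}(2\pi z)\,dr,\quad
\mathbf K_{ir}(z)=\frac{J_{-ir}(z)J_{-ir}(\bar z)-J_{ir}(z)J_{ir}(\bar z)}{\sin(\pi ir)}.
\]
By \cite[Theorem 12.1]{BM}, the kernel is given by the absolutely convergent integral
\[
\mathbf K_{ir}(z)=\frac2\pi\int_\R e^{2ir\xi}J_0\bigl(2|z\cosh(\xi+i\arg z)|\bigr)\,d\xi.
\]
Bessel's integral for $J_0$ shows that
\[
J_0\bigl(2|z\cosh(\xi+i\arg z)|\bigr)=\frac1{2\pi}\int_0^{2\pi}\exp\bigl(2i\Re(z\cosh(\xi+i\omega))\bigr)\,d\omega,
\]
and \eqref{H def} follows.
\end{proof}

For $q\ne0$ and any $D\in\Z[i]$ define
\[
R_q(D)=\#\{x\Mod{2q}:x^2\equiv D\Mod{4q}\},\qquad
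\eta_q(D)=\frac14\sum_{d\mid q}\mu(q/d)R_d(D).
\]
We also put $\kappa(n)=\max\{|l|^2:l^2\mid n\}$ for $n\neq0$. Writing $n=n_0l^2$ with $n_0$ squarefree, we see that for $M\ge1$
\begin{equation}\label{kappa sum}
\sum_{0<|n|\le M}\frac{\kappa(n)}{|n|^2}\le\sum_{0<|n_0|,|l|\le M}\frac1{|n_0l|^2}\ll M^\epsilon.
\end{equation}
The facts in the next lemma are standard. The identity \eqref{eta identity} also underlies the first moment formula of \cite{BF2}.

\begin{lem}\label{lem:eta}
We have
\begin{gather}
\sum_{x\Mod q}S(m^2,x^2;q)e\Bigl[\frac{kx}q\Bigr]=|q|^2\eta_q(k^2-4m^2),\label{eta identity}\\
\eta_q(D)\ll|q|^\epsilon\kappa\bigl((q,D)\bigr).\label{eta bound}
\end{gather}
If $p\nmid q$ is an odd prime, then $\eta_{pq}(D)=\bigl(\frac Dp\bigr)\eta_q(D)$. If moreover $p\nmid D$, then $\eta_{p^jq}(D)=0$ for all $j\ge2$.
\end{lem}

\begin{proof}
Open the Kloosterman sum and put $x=uy$. The sum over $u$ becomes a Ramanujan sum, so the left-hand side of \eqref{eta identity} equals
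\[
\frac{|q|^2}4\sum_{d\mid q}\mu(q/d)\,\#\{y\Mod d:y^2+ky+m^2\equiv0\Mod d\}.
\]
The substitution $x=2y+k$ identifies this count with $R_d(k^2-4m^2)$, since $x^2\equiv k^2\Mod4$ forces $x\equiv k\Mod2$.

For a prime $p$, let $n_j$ be the number of square roots of $D$ modulo $p^j$, and let $p^{2e}$ be the largest even power of $p$ dividing $(p^j,D)$. If $p^j\mid D$, then $n_j=|p|^{2e}$. Otherwise roots exist only if $p^{2e}\,\|\,D$, and they have the form $p^ey$ with $y^2\equiv D/p^{2e}\Mod{p^{j-2e}}$. A unit has at most two square roots modulo a power of an odd prime, and $O(1)$ modulo a power of $1+i$. Hence $n_j\le2|p|^{2e}$ for odd $p$ and $n_j\ll|p|^{2e}$ for $p=1+i$. This gives \eqref{eta bound}.

Finally, for odd $p\nmid q$ the Chinese remainder theorem gives $\eta_{p^jq}(D)=(n_j-n_{j-1})\eta_q(D)$. Here $n_1-n_0=\bigl(\frac Dp\bigr)$, and Hensel's lemma gives $n_j=n_{j-1}$ when $p\nmid D$ and $j\ge2$.
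\end{proof}

The last tool is the quadratic large sieve over $\Z[i]$, due to Onodera \cite[Theorem 1]{On}; see also \cite[Corollary 1.2]{GL}. For $M\ge1$ and arbitrary complex numbers $x_n$, it states that
\[
\sideset{}{^\flat}\sum_{|q|\le M}\ \Bigl|\ \sideset{}{^\flat}\sum_{|n|\le M}x_n\leg nq\Bigr|^2\ll M^{2+\epsilon}\sideset{}{^\flat}\sum_{|n|\le M}|x_n|^2,
\]
where $\flat$ restricts a sum to odd squarefree elements. Factor each $n\ne0$ as $n_1n_2$, with $n_1$ odd and squarefree and $n_2$ of the form $l^2$ or $(1+i)l^2$. The sums of $|n_1|^{-2}$ and of $|n_2|^{-1}$ up to $M$ are both $O(\log 2M)$. The triangle inequality in $n_2$ therefore gives
\begin{equation}\label{large sieve}
\sideset{}{^\flat}\sum_{|q|\le M}\ \Bigl|\sum_{0<|n|\le M}\frac{x_n}{|n|}\leg nq\Bigr|^2\ll M^{2+\epsilon}\qquad\text{whenever }|x_n|\le1.
\end{equation}

\section{Explicit formula for the off-diagonal term}\label{explicit}

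Fix $0<\delta<1$. Let $T,N,Q\ge1$ satisfy
\begin{equation}\label{ranges}
Q\ge T^\delta,\qquad N\le QT.
\end{equation}
Let $w$ be a smooth function on $\C$, supported in $1/2\le|x|\le2$, whose partial derivatives of each order $j\ge0$ are $O_j(Q^j)$. We study the mean square
\[
\M=\sum_{T<r_j\le2T}\alpha_j\Bigl|\sum_n\lambda_j(n^2)w\Bigl(\frac nN\Bigr)\Bigr|^2.
\]
We write $X\preccurlyeq Y$ if $X\ll Q^AY$ with an absolute exponent $A$. Implied constants may depend on $\delta$ and on the constants in the bounds for the derivatives of $w$. By \eqref{ranges}, we have $(QNT)^\epsilon\preccurlyeq1$ for $\epsilon\le\delta$.

Fix an even integer $\nu\ge2+10/\delta$ and a nonzero, smooth, even function $\varphi\ge0$ supported in $[-1/2,1/2]$. Our test function is
\[
h(r)=\Bigl(\frac rT\Bigr)^{\nu-2}\Bigl(\int_\R\varphi(x)\cos\frac{rx}T\,dx\Bigr)^2.
\]
It is nonnegative on $\R$ and is $\gg1$ on $[T,2T]$. By Fourier inversion, its transform \eqref{g def} is
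\begin{equation}\label{g formula}
g(\xi)=T^3\psi^{(\nu)}(T\xi),
\end{equation}
where $\psi(x)$ is a constant multiple of $(\varphi*\varphi)(2x)$. Thus $\psi$ is a fixed smooth even function supported in $[-1/2,1/2]$.

\begin{thm}\label{thm:explicit}
We have $\M\preccurlyeq T^3N^2+|\Sigma|$, where
\begin{equation}\label{Sigma def}
\Sigma=\sum_{0<|q|\le Q^2N}\frac{N^2}{|q|^2}\sum_{a\equiv b\Mod4}\eta_q(ab)\,\overline w\Bigl(\frac{a-b}{4N}\Bigr)I_q(a,b),
\end{equation}
\begin{equation}\label{I def}
I_q(a,b)=\int_\R\int_0^{2\pi}g(\xi)\,\hat w\Bigl(\frac{Nv}q\Bigr)d\omega\,d\xi,\quad
v=\frac{a+b}2-\frac{a-b}2\cosh(\xi+i\omega).
\end{equation}
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:kuznetsov} to the pair $m^2,n^2$, multiply by $\overline w(m/N)w(n/N)$ and sum over $m$ and $n$. The continuous spectrum gives a nonnegative contribution, and the diagonal gives $O(T^3N^2)$. Hence
\begin{equation}\label{after kuznetsov}
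\M\ll T^3N^2+\Bigl|\sum_{q\ne0}\sum_{m,n}\overline w\Bigl(\frac mN\Bigr)w\Bigl(\frac nN\Bigr)\frac{S(m^2,n^2;q)}{|q|^2}H\Bigl(\frac{mn}q\Bigr)\Bigr|.
\end{equation}

We first remove the large moduli. The shift $\omega\mapsto\omega+\pi$ shows that the exponential in \eqref{H def} may be replaced by $\cos\bigl(4\pi\Re(z\cosh(\xi+i\omega))\bigr)$. For $|\xi|\le1$, the $\nu$-th derivative of this cosine in $\xi$ is $O(|z|^2+|z|^\nu)$. Using \eqref{g formula} and integrating by parts $\nu$ times, we get
\[
H(z)\ll|z|^2\Bigl(\frac{1+|z|}T\Bigr)^{\nu-2}.
\]
If $|q|>Q^2N$, then $|mn/q|\le4T^{1-\delta}$, and so $H(mn/q)\ll T^{-10}N^4|q|^{-2}$. Also $S(m^2,n^2;q)\ll|q|^{3/2}N^2$ by \eqref{weil}. These moduli therefore contribute $O(T^{-10}N^{10})\preccurlyeq1$ to \eqref{after kuznetsov}.

For the other moduli, insert \eqref{H def} and sum over $n$ inside the integral. By \eqref{poisson} and \eqref{eta identity}, for any $z\in\C$,
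\[
\sum_nS(m^2,n^2;q)w\Bigl(\frac nN\Bigr)e\Bigl[\frac{nz}q\Bigr]
=N^2\sum_k\eta_q(k^2-4m^2)\,\hat w\Bigl(\frac{N(k-z)}q\Bigr).
\]
Take $z=2m\cosh(\xi+i\omega)$, and put $a=k+2m$, $b=k-2m$. The map $(m,k)\mapsto(a,b)$ is a bijection onto the pairs with $a\equiv b\Mod4$, and we obtain \eqref{Sigma def}.
\end{proof}

For distinct nonzero $x,y\in\C$ define
\begin{equation}\label{G def}
G(x,y)=\frac{g(\xi)}{|xy|},\qquad\text{where }\xi\ge0\text{ and }\cosh\xi=\frac{|x|+|y|}{|x-y|}.
\end{equation}
The following lemma is all that we need to know about the integral \eqref{I def}. Its second part uses the Laplacian in $(\xi,\omega)$, a device that also appears in \cite{Qi3}.

\begin{lem}\label{lem:I}
For $a\ne b$ we have
\begin{equation}\label{I exact}
I_q(a,b)=2\int_\C\hat w\Bigl(\frac{Nv}q\Bigr)G(a-v,b-v)\,dv
\end{equation}
and
\begin{equation}\label{I bound}
I_q(a,b)\preccurlyeq T.
\end{equation}
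\end{lem}

\begin{proof}
The point $v$ in \eqref{I def} is a holomorphic function of $\xi+i\omega$, and it covers $\C$ twice as $\xi+i\omega$ runs over $\C/2\pi i\Z$. We have
\[
|a-v|=\frac{|a-b|}2(\cosh\xi+\cos\omega),\qquad|b-v|=\frac{|a-b|}2(\cosh\xi-\cos\omega).
\]
The sum of these distances is $|a-b|\cosh\xi$. Their product is the Jacobian $|\frac{a-b}2\sinh(\xi+i\omega)|^2$. Since $g$ is even, this proves \eqref{I exact}.

By \eqref{g formula}, $g$ is the Laplacian in $(\xi,\omega)$ of the function $T\psi^{(\nu-2)}(T\xi)$, which is $O(T)$. Integrate by parts in \eqref{I def} to move the Laplacian to the other factor. The measure $|\Delta f(y)|\,dy$ is invariant under holomorphic changes of variable, so the substitution $y=Nv/q$ gives
\[
I_q(a,b)\ll T\int_\C|\Delta\hat w(y)|\,dy\ll TQ^2.
\]
The last step is \eqref{decay} for the function $|x|^2w(x)$.
\end{proof}

\section{Bilinear forms}\label{bilinear}

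We first extend the large sieve from the quadratic symbol to $\eta_q$.

\begin{lem}\label{lem:bilinear}
If $M\ge1$ and $|x_a|,|y_b|\le1$, then
\[
\sum_{0<|q|\le M}\Bigl|\sum_{0<|a|,|b|\le M}\frac{x_ay_b}{|ab|}\eta_q(ab)\Bigr|\ll M^{2+\epsilon}.
\]
\end{lem}

\begin{proof}
Write $q=q_1q_2$, where $q_1$ is the product of the odd primes that divide $q$ exactly once. By Lemma \ref{lem:eta},
\[
\eta_q(ab)=\leg a{q_1}\leg b{q_1}\eta_{q_2}(ab).
\]
Fix $q_2$. Call $a$ and $a'$ equivalent if $a'\equiv au^2\Mod{4q_2}$ for some $u$ coprime to $2q_2$. Modulo $p^j$ there are $2j+1$ such classes if $p$ is odd and $O(j)$ if $p=1+i$. So there are $O(M^\epsilon)$ classes in all.

Restrict $a$ to a class $\mathcal A$ and $b$ to a class $\mathcal B$. Then $d_1=(a,q_2)$, $d_2=(b,q_2)$ and $\eta_{q_2}(ab)$ are constant. Put $d=d_1d_2$, so that $(ab,q_2)\mid d$ and $|d|\le M^2$. By Lemma \ref{lem:eta}, we have $\eta_{q_2}(ab)\ll M^\epsilon\kappa(d)$, and $\eta_{q_2}(ab)=0$ unless every prime factor of $q_2$ divides $2d$.

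Both $|q_1|$ and $|a/d_1|$ are at most $M/|d_1|$. Hence \eqref{large sieve}, applied to the variable $a/d_1$, gives
\[
\sum_{q_1}\Bigl|\sum_{\substack{a\in\mathcal A\\0<|a|\le M}}\frac{x_a}{|a|}\leg a{q_1}\Bigr|^2\ll\frac{M^{2+\epsilon}}{|d_1|^4}.
\]
The same holds for $\mathcal B$ and $d_2$. By Cauchy's inequality, the triple $(q_2,\mathcal A,\mathcal B)$ contributes $O(M^{2+\epsilon}\kappa(d)|d|^{-2})$.

For a given $d$, the number of $q_2$ with $|q_2|\le M$ whose prime factors all divide $2d$ is at most $4M^\epsilon\prod_{p\mid2d}(1-|p|^{-\epsilon})^{-1}\ll M^{2\epsilon}$. Thus each $d$ arises from $O(M^\epsilon)$ triples with a nonzero contribution. Summing over $d$ by \eqref{kappa sum} completes the proof.
\end{proof}

We now insert the weight \eqref{G def}, keeping the notation of Section \ref{explicit}.

\begin{lem}\label{lem:separation}
Uniformly for $v\in\C$ with $|v|\le Q^4$,
\[
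\sum_{0<|q|\le Q^2N}\Bigl|\sum_{\substack{a\equiv b\Mod4\\|a|,|b|>2Q^4}}\eta_q(ab)\,\overline w\Bigl(\frac{a-b}{4N}\Bigr)G(a-v,b-v)\Bigr|\preccurlyeq T^3N^2.
\]
\end{lem}

\begin{proof}
Put $x=a-v$, $y=b-v$ and $u=(a-b)/(4N)$, and let $\xi$ be as in \eqref{G def}. Then $|x|\ge|a|/2$ and $|y|\ge|b|/2$. A nonzero term has $|x|+|y|\le8N\cosh1<13N$, so we may restrict the sum to $|a|,|b|\le26N$. With $\vartheta=\arg x-\arg y$, the law of cosines gives
\begin{equation}\label{sinh}
\sinh\xi=\frac{|xy|^{1/2}}{2N|u|}\Bigl|\cos\frac\vartheta2\Bigr|.
\end{equation}

By \eqref{g formula}, $g(\xi)=T^3f(T\sinh\xi)$, where $f(Y)=\psi^{(\nu)}(T\operatorname{arsinh}(Y/T))$. The function $f$ is supported in $[-1,1]$, and each of its derivatives is bounded uniformly in $T$. Mellin inversion gives, for $Y\ge0$,
\begin{equation}\label{mellin}
f(Y)=f(0)+\frac1{2\pi i}\int_{(\delta)}F(z)Y^z\,dz,\qquad F(z)=\frac1z\int_0^\infty f'(t)t^{-z}\,dt,
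\end{equation}
and integration by parts shows that $F(z)\ll|z|^{-6}$ on the line $\Re z=\delta$.

For $z$ on this line we use the Fourier expansions
\[
\Bigl|\cos\frac\vartheta2\Bigr|^z=\sum_{\ell\in\Z}c_\ell(z)e^{i\ell\vartheta},\qquad
\overline w(u)|u|^{-z}=\int_\C\Omega_z(t)e[tu]\,dt.
\]
On $[0,2\pi]$ the $j$-th derivative of $|\cos(\vartheta/2)|^z$ is $O(|z|^j|\vartheta-\pi|^{\delta-j})$ for $j=0,1,2$. Integrating by parts once, and a second time where $|\vartheta-\pi|>1/|\ell|$, we find that $c_\ell(z)\ll|z|^2(1+|\ell|)^{-1-\delta}$. Together with \eqref{decay}, this gives
\begin{equation}\label{mass}
\sum_{\ell\in\Z}|c_\ell(z)|\int_\C|\Omega_z(t)|\,dt\ll|z|^2(Q+|z|)^2\preccurlyeq|z|^4.
\end{equation}

By \eqref{sinh}, we now have
\[
\frac{\overline w(u)(T\sinh\xi)^z}{|xy|}=\Bigl(\frac T2\Bigr)^z\sum_{\ell\in\Z}c_\ell(z)\int_\C\Omega_z(t)\,X_{\ell,t}(a)X_{-\ell,-t}(b)\,dt,
\]
where
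\[
X_{\ell,t}(a)=\Bigl|\frac{a-v}N\Bigr|^{z/2}\,\frac{e^{i\ell\arg(a-v)}}{|a-v|}\,e\Bigl[\frac{ta}{4N}\Bigr]\ll\frac1{|a|}.
\]
The term $f(0)$ in \eqref{mellin} has an expansion of the same kind, with $z=0$ and $\ell=0$. The congruence $a\equiv b\Mod4$ is removed by splitting the sum into $16$ residue classes. For fixed $z,\ell,t$ we may therefore apply Lemma \ref{lem:bilinear} with $M=26Q^2N$, which gives a bound $\preccurlyeq N^2$. The lemma follows from \eqref{mass}, the decay of $F$ and the inequality $|T^z|\le Q$.
\end{proof}

\section{Proof of Theorem \ref{thm:2moment}}\label{proof}

\begin{lem}\label{lem:M}
Under the assumptions of Section \ref{explicit}, we have $\M\preccurlyeq T^3N^2$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:explicit} it suffices to estimate $\Sigma$, which we split into three parts. Note that \eqref{eta bound} and \eqref{kappa sum} give
\begin{equation}\label{q trivial}
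\sum_{0<|q|\le Q^2N}\frac{N^2}{|q|^2}\max_D|\eta_q(D)|\preccurlyeq N^2.
\end{equation}

First take the pairs with $\min(|a|,|b|)\le2Q^4$. Since $|a-b|\le8N$, their number is $\preccurlyeq N^2$. By \eqref{I bound} and \eqref{q trivial}, they contribute $\preccurlyeq TN^4\preccurlyeq T^3N^2$.

Next, for the other pairs, take the part of the integral \eqref{I def} with $|v|>Q^4$. Here $\hat w(Nv/q)\ll(|v|/Q^3)^{-B}$ by \eqref{decay}. When $a-b$, $\xi$ and $\omega$ are fixed and $a$ varies, $v$ runs over part of a translate of $\Z[i]$. So the sum of this bound over $a$ is $O(Q^{8-B})$. As $\int|g|\ll T^2$, the contribution is $\preccurlyeq T^2N^4Q^{-B}$. This is $\preccurlyeq1$ when $B$ is large in terms of $\delta$.

In the remaining part we have $|a|,|b|>2Q^4$ and $|v|\le Q^4$. We use \eqref{I exact} and take the integral over $v$ outside. By \eqref{decay},
\[
\frac{N^2}{|q|^2}\Bigl|\hat w\Bigl(\frac{Nv}q\Bigr)\Bigr|\ll\frac{N^2}{(|q|+N|v|/Q)^2}\le\frac{Q^2N^2}{(1+N|v|)^2}.
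\]
The right-hand side does not depend on $q$, and its integral over $|v|\le Q^4$ is $\preccurlyeq1$. By Lemma \ref{lem:separation}, this part is $\preccurlyeq T^3N^2$.
\end{proof}

Taking $N=1$, $Q=T^\delta$ and a fixed $w$ supported near the point $1$, we obtain in particular
\begin{equation}\label{weights}
\sum_{T<r_j\le2T}\alpha_j\ll T^{3+\epsilon}.
\end{equation}

It remains to apply the approximate functional equation. Let $\Re s=1/2$ and $T<r_j\le2T$, and put $Q=4|s|^2T^\delta$. By Cauchy's theorem and \eqref{FE},
\[
\Lambda_j(s)=\frac1{2\pi i}\int_{(3)}\Lambda_j(s+z)e^{z^2}\frac{dz}z+\frac1{2\pi i}\int_{(3)}\Lambda_j(\bar s+z)e^{z^2}\frac{dz}z,
\]
and the two terms are complex conjugates. Fix a smooth function $W$ supported in $[1/2,2]$ such that $\sum_NW(x/N)=1$ for $x\ge1$, where $N$ runs over $1,2,4,\dots$. With $w_z(x)=W(|x|)|x|^{-2s-2z}$, we get
\begin{multline*}
|L(\sym^2u_j,s)|\le\sum_N\Bigl|\int_{(3)}\frac{\gamma(s+z,r_j)}{\gamma(s,r_j)}\,\frac{\zeta_\kk(2s+2z)}{N^{2s+2z}}\\
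\times\sum_n\lambda_j(n^2)w_z\Bigl(\frac nN\Bigr)e^{z^2}\frac{dz}z\Bigr|.
\end{multline*}
Each contour can be moved to any fixed line $\Re z=\sigma>0$. On this line $\zeta_\kk(2s+2z)\ll1$, and Stirling's formula gives
\[
\frac{\gamma(s+z,r_j)}{\gamma(s,r_j)}\ll(|s|^3T^2)^\sigma e^{5|z|}\le(Q^{3/2}T^2)^\sigma e^{5|z|}.
\]
A term with $N>QT$ is then trivially $O(N^4Q^{-\sigma/2}(QT/N)^{2\sigma})$. These terms add up to $O(1)$ if $\sigma$ is large in terms of $\delta$. For $N\le QT$ we take $\sigma=\delta$. Cauchy's inequality gives
\[
|L(\sym^2u_j,s)|^2\preccurlyeq1+\sum_{N\le QT}\frac1{N^2}\int_{(\delta)}\Bigl|\sum_n\lambda_j(n^2)w_z\Bigl(\frac nN\Bigr)\Bigr|^2e^{-|z|}\,|dz|.
\]
Multiply by $\alpha_j$ and sum over $T<r_j\le2T$. The function $w_z$ satisfies the assumptions of Section \ref{explicit} with $Q+|z|$ in place of $Q$. By Lemma \ref{lem:M} and \eqref{weights}, there is an absolute constant $A$ such that
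\[
\sum_{T<r_j\le2T}\alpha_j|L(\sym^2u_j,s)|^2\ll_\delta Q^AT^3\ll|s|^{2A}T^{3+A\delta}.
\]
Since $\delta$ may be arbitrarily small, Theorem \ref{thm:2moment} follows. \qed

\section{Proof of Theorem \ref{thm:main}}\label{PGT}

Let $\Psi_\Gamma(X)$ be the sum of $\log N(P_0)$ over the hyperbolic and loxodromic classes $\{P\}$ of norm $N(P)\le X$, where $P_0$ is the primitive element attached to $P$. The Rankin--Selberg $L$-function of $u_j$ is
\[
L(u_j\otimes u_j,s)=|\rho_j(1)|^2\frac{\zeta_\kk(s)}{\zeta_\kk(2s)}L(\sym^2u_j,s).
\]
Balog, Bir\'o, Cherubini and Laaksonen \cite[Corollary 1.5]{BBCL} proved the following. If, for some $A>0$,
\begin{equation}\label{hypothesis}
\sum_{r_j\le T}\frac{r_j}{\sinh(\pi r_j)}|L(u_j\otimes u_j,s)|\ll|s|^AT^{3+\epsilon}\qquad(\Re s=1/2),
\end{equation}
then
\begin{equation}\label{Psi}
\Psi_\Gamma(X)=\frac{X^2}2+O\bigl(X^{\frac32+\frac{24\theta-1}{46}+\epsilon}\bigr).
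\end{equation}

On the line $\Re s=1/2$ we have $\zeta_\kk(s)/\zeta_\kk(2s)\ll|s|$, by the convexity bound and the classical lower bound for $|\zeta_\kk(1+it)|$. So the left-hand side of \eqref{hypothesis} is
\[
\ll|s|\Bigl(\sum_{r_j\le T}\alpha_j\Bigr)^{1/2}\Bigl(\sum_{r_j\le T}\alpha_j|L(\sym^2u_j,s)|^2\Bigr)^{1/2}.
\]
Summing \eqref{weights} and Theorem \ref{thm:2moment} over dyadic intervals, we obtain \eqref{hypothesis}, and hence \eqref{Psi}. The non-primitive classes contribute $O(X^{1+\epsilon})$ to $\Psi_\Gamma(X)$, and partial summation gives Theorem \ref{thm:main}. \qed

\end{document}
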